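\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}[Thm]
\newtheorem{Problem}{Problem}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\MOBI}{\mathrm{MOBI}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\title{\bf Free subsets and the third generation\\ of the class MOBI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A continuous surjection is {\em open compact} if it is open and all its fibres
are compact. Let $\M_0$ be the class of metrizable spaces, and let $\M_{n+1}$
consist of the regular open compact images of members of $\M_n$. We call $\M_n$
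the {\em $n$-th generation}. The union of the generations is Arhangel'ski\u\i's
class $\MOBI$ (\cite{arh66}, \cite{bennett}), taken here within regular spaces.

The first generation consists of the metacompact Moore spaces. The second is
much larger, and it is a standard source of counterexamples (see e.g.\
\cite{chaber76}, \cite{kofner}). Chaber \cite{chaber88} showed that, if
$T_1$-spaces are used throughout in place of regular ones, then the hierarchy
stops at the second generation. Bennett and Chaber proved the same, within
regular spaces, for the hierarchies which start from the scattered and from the
$\sigma$-locally separable metric spaces (\cite{bc-scattered},
\cite{bc-subclass}). We refer to their survey \cite{bc-survey} for the history
and the open problems of the subject. These results leave the question whether
$\MOBI=\M_2$. In other words, is the class of open compact images of
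metacompact Moore spaces closed under open compact maps?

We show that a rather small large cardinal gives a negative answer, and that
for Tychonoff spaces our hypothesis is exactly what is needed. A cardinal
$\kappa$ has the {\em free subset property} $\Fr(\kappa,\omega)$
(\cite{devlin}) if for every $F:[\kappa]^{<\omega}\to[\kappa]^{\leq\omega}$
there is an infinite $J\subseteq\kappa$ which is {\em free}, that is,
$\alpha\notin F(\sigma)$ whenever $\sigma\in[J]^{<\omega}$ and
$\alpha\in J\setminus\sigma$.

\begin{Thm}\label{main}
If $\Fr(\kappa,\omega)$ holds, then there is a zero-dimensional space of
cardinality at most $(\kappa^+)^{\aleph_0}$ in $\M_3\setminus\M_2$. Moreover,
the following are equivalent:
\begin{enumerate}
\item[{\rm 1)}] no cardinal has the free subset property;
\item[{\rm 2)}] every Tychonoff space in $\MOBI$ is an open compact image of a
Tychonoff metacompact Moore space;
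\item[{\rm 3)}] every zero-dimensional space in $\M_3$ belongs to $\M_2$.
\end{enumerate}
\end{Thm}

The intermediate spaces for the example are zero-dimensional as well. So the
theorem also settles the question when $\MOBI$ is formed within Tychonoff
spaces.

Every $\omega$-Erd\H os cardinal, in particular every measurable cardinal, has
the free subset property. Under $V=L$, $\Fr(\kappa,\omega)$ is equivalent to
$\kappa\to(\omega)^{<\omega}_2$ (Devlin and Paris \cite{devlin-paris}). Hence
2) is consistent relative to ZFC, and it is false if there is an
$\omega$-Erd\H os cardinal. By Koepke \cite{koepke}, even
$\Fr(\aleph_\omega,\omega)$ is consistent relative to a measurable cardinal.

We need the following known results.

\begin{Lemma}[\cite{hanai}, \cite{arh62}]\label{first}
A regular space is in $\M_1$ if and only if it has a development consisting of
point-finite covers, that is, if and only if it is a metacompact Moore space.
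\qed
\end{Lemma}

\begin{Lemma}[\cite{miscenko}]\label{misc}
A compact Hausdorff space with a point-countable base is second countable.
Consequently, if $\B$ is a point-countable base of a regular space, then each
compact subset meets only countably many members of $\B$. \qed
\end{Lemma}

It follows that every space in $\MOBI$ has a point-countable base.

\begin{Lemma}[\cite{ww65}, \cite{ww67}]\label{bco}
Every space in $\MOBI$ has a base of countable order. Equivalently, it has
bases $\B_n$, $n<\omega$, such that every decreasing sequence of sets
$B_n\in\B_n$ with a common point $y$ is a local base at $y$. \qed
\end{Lemma}

\begin{Lemma}[{\cite[Theorem 6.3.2]{walks}}]\label{rho}
For every infinite successor cardinal $\theta$ there is
$\rho:[\theta]^2\to\omega$ with the following property. For every $k<\omega$,
every family of $\theta$ many pairwise disjoint finite subsets of $\theta$ has
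a subfamily of size $\theta$ such that $\rho(\alpha,\beta)\geq k$ whenever
$\alpha$ and $\beta$ lie in different members of the subfamily. \qed
\end{Lemma}

Section \ref{fibres} gives a general way of producing open compact preimages.
In section \ref{space} we construct, in ZFC, a space $Y_\theta\in\M_3$ for each
infinite successor cardinal $\theta$. Section \ref{free} contains the main
argument, which shows that $Y_{\kappa^+}\notin\M_2$ under $\Fr(\kappa,\omega)$.
The converse is proved in section \ref{converse}.

All spaces below are regular and $T_1$, and zero-dimensional means having a
base of clopen sets. The power set of a set $I$ is given the topology of $2^I$.

\section{Compact families of sets as fibres}\label{fibres}

Let $Y$ be a Tychonoff space and let $(U_i)_{i\in I}$ be a family of open sets.
Put $I(y)=\{i\in I:y\in U_i\}$. Suppose that for each $y\in Y$ we have a
nonempty closed set $L_y\subseteq\mathcal P(I(y))$, and that
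\begin{enumerate}
\item[$(*)$] if $A\in L_y$ and $\Phi\subseteq I(y)$ is finite, then for every
$y'$ in some neighbourhood of $y$ there is $A'\in L_{y'}$ with
$A'\cap\Phi=A\cap\Phi$.
\end{enumerate}
Let $X=\{(y,A):y\in Y,\ A\in L_y\}$. As a base of $X$ we take the sets
\[ [O,\Phi,\tau]=\{(y,A)\in X:y\in O,\ A\cap\Phi=\tau\}, \]
where $\tau\subseteq\Phi\in[I]^{<\omega}$ and $O\subseteq\bigcap_{i\in\Phi}U_i$
is open.

\begin{Lemma}\label{resolution}
The space $X$ is Tychonoff, and it is zero-dimensional if $Y$ is. The
projection $X\to Y$ is open compact.
\end{Lemma}
\begin{proof}
The projection is continuous, it is open by $(*)$, and the fibre over $y$ is
homeomorphic to $L_y$. In particular $X$ is $T_1$. The set $[O,\Phi,\tau]$ is
relatively clopen in the preimage of $O$, so it is clopen if $O$ is. Given
$(y,A)\in[O,\Phi,\tau]$, take a continuous $h:Y\to[0,1]$ with $h(y)=1$ whose
closed support lies in $O$. The function which is $h(y')$ at the points
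$(y',A')$ of $[O,\Phi,\tau]$ and $0$ elsewhere is continuous. Hence $X$ is
Tychonoff.
\end{proof}

\section{A space in the third generation}\label{space}

Fix an infinite successor cardinal $\theta$ and $\rho$ as in Lemma \ref{rho},
and put $\rho(\alpha,\alpha)=0$. Our space will consist of isolated points
together with completely metrizable layers $P_\alpha$, $\alpha<\theta$. A point
of a layer is a sequence of symbols, and the symbols record which basic open
sets of the higher layers contain it.

Let $S$ be a set of size $\theta^{\aleph_0}$, whose elements we call
{\em symbols}, and let $N=\theta\times S^{<\omega}$. An element
$u=(\alpha;s_1,\dots,s_n)$ of $N$ is a {\em node}, with {\em letter}
$\ell(u)=\alpha$ and {\em length} $|u|=n$. Its initial segments are the nodes
$u\rs i=(\alpha;s_1,\dots,s_i)$ for $0\leq i\leq n$. We write $(\alpha)$ for
$u\rs0$.

Let $\Sigma$ be the set of functions $g:N\to\omega$ which vanish outside a
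countable set. Since $|\Sigma|=|N|=|S|$, we can fix a bijection
\[ S\to\omega\times\Sigma\times[N]^{<\omega},\qquad s\mapsto(m_s,g_s,E_s). \]
We shall specify symbols by their triples. For $u=(\alpha;s_1,\dots,s_n)$, let
$m(u)=m_{s_n}$, with $m(u)=0$ if $n=0$, and let
\[ Q(u)=\{u\rs i:i\leq n\}\cup E_{s_1}\cup\dots\cup E_{s_n}. \]
For $w\in N$, put $e(u,w)=\max\{m(w),\rho(\ell(u),\ell(w))\}$. We say that $u$
{\em tolerates} $w$ if at least one of the following holds:
\begin{enumerate}
\item[t1)] $w\in Q(u)$;
\item[t2)] $|u|\leq e(u,w)$;
\item[t3)] $|u|\leq g_{s_i}(w)$ for some $i$ with $1\leq i\leq\min\{n,e(u,w)\}$.
\end{enumerate}
A set $A\subseteq N$ is {\em admissible} if, for every $u\in A$,
\begin{enumerate}
\item[a1)] $Q(u)\subseteq A$;
\item[a2)] each $w\in Q(u)$ is an initial segment of $u$ or satisfies
$\ell(w)>\ell(u)$;
\item[a3)] $u$ tolerates every $w\in A$.
\end{enumerate}
A node $u$ is {\em legal} if $Q(u\rs i)$ is admissible for all $i\leq|u|$.

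For $b\in\theta\times S^\omega$, let $Q(b)=\bigcup_nQ(b\rs n)$. Let $P$ be the
set of those $y\in\theta\times S^\omega$ all of whose initial segments are
legal, and let $P_\alpha$ be the set of members of $P$ with letter $\alpha$.
Let $Z$ be the set of countable admissible sets which contain no infinite chain
under extension. For $z\in Z$, put $Q(z)=z$. Finally, let $Y_\theta$ be the
disjoint union of $P$ and $Z$, and for $w\in N$ let
\[ U_w=\{p\in Y_\theta:w\in Q(p)\}. \]
Note that $|Y_\theta|\leq\theta^{\aleph_0}$, and that $Q(p)$ is countable and
admissible for every $p\in Y_\theta$. By a1) and a2), we have
\begin{equation}\label{basic}
w\in Q(u)\ \Rightarrow\ U_u\subseteq U_w,\qquad\quad
U_w\cap P_\beta\neq\emptyset\ \Rightarrow\ \beta\leq\ell(w).
\end{equation}

\begin{Lemma}\label{nodes}
{\rm a)} If $u$ is legal and $M<\omega$, then $u$ extends to a point of $P$ by
symbols of the form $(m,0,\emptyset)$ with $m\geq M$.

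{\rm b)} If $b\in\theta\times S^\omega$ and $w\notin Q(b)$, then $b\rs n$ does
not tolerate $w$ for any sufficiently large $n$.

{\rm c)} If $p\in Y_\theta$, $b\in\theta\times S^\omega$ and $b\rs n\in Q(p)$
for all $n$, then $p=b$.
\end{Lemma}
\begin{proof}
a) Let $m\geq M$ bound the lengths of the nodes in $Q(u)$, and let
$u'=u\cat(m,0,\emptyset)$. Then $Q(u')=Q(u)\cup\{u'\}$. The node $u'$ tolerates
all members of this set by t1), and the members of $Q(u)$ tolerate $u'$ by t2).
So $u'$ is legal, and we can repeat.

b) Let $b=(\alpha;s_1,s_2,\dots)$. The number $e=e(b\rs n,w)$ does not depend
on $n$. Any $n$ above $e,g_{s_1}(w),\dots,g_{s_e}(w)$ works.

c) By the definition of $Z$, we have $p\in P_\alpha$ for some $\alpha$. Every
$b\rs n$ tolerates $(\alpha)$, so $(\alpha)\in Q(b)$ by b). By a2), the letter
of $b$ is at most $\alpha$. Applying a2) to the initial segments of $p$, we see
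that each $b\rs n$ is an initial segment of $p$.
\end{proof}

\begin{Lemma}\label{topology}
The sets $U_w$, $w\in N$, and $\{z\}$, $z\in Z$, form a point-countable clopen
base for a $T_1$-topology on $Y_\theta$. The sets $U_{y\rs n}$ form a local
base at $y\in P$. Each $P_\alpha$ is nonempty and completely metrizable.
\end{Lemma}
\begin{proof}
If $y\in P\cap U_w$, then $w\in Q(y\rs n)$ for large $n$, and so
$U_{y\rs n}\subseteq U_w$ by (\ref{basic}). Thus we have a base, with the
stated local bases, and it is clearly point-countable. The topology is $T_1$ by
Lemma \ref{nodes}\,c). If $y\in P\setminus U_w$, then
$U_{y\rs n}\cap U_w=\emptyset$ for large $n$, by Lemma \ref{nodes}\,b) and a3).
So $U_w$ is closed.

For $y\in P_\alpha$, the set $U_{y\rs n}\cap P_\alpha$ consists of the points
of $P_\alpha$ which extend $y\rs n$, by a2). Hence $P_\alpha$ is a closed
subspace of $\{\alpha\}\times S^\omega$, with $S$ discrete. It is nonempty
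since $(\alpha)$ is legal.
\end{proof}

The second step in the next proof uses a compact family of finite sets of
Schreier's type. It plays the role of the compactifications of fibres in
\cite{chaber76} and \cite{bc-scattered}.

\begin{Thm}\label{third}
There are open compact maps $X_1\to X_2\to Y_\theta$ such that $X_1$ and $X_2$
are zero-dimensional and $X_1$ is a metacompact Moore space. In particular
$Y_\theta\in\M_3$.
\end{Thm}
\begin{proof}
We first apply Lemma \ref{resolution} to $Y_\theta$ and $(U_w)_{w\in N}$. Let
$L_p$ consist of the sets $A\subseteq Q(p)$ such that $A$ is closed under
initial segments, any two nodes of $A$ with the same letter are comparable,
and, if $p\in P$, all initial segments of $p$ are in $A$. This is a nonempty
closed family.

Condition $(*)$ is trivial at isolated points. Let $y\in P_\alpha$ and
$A\in L_y$. We may assume that $\Phi=Q(y\rs n)$. For $p\in U_{y\rs n}$, let
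$A'$ be $A\cap\Phi$, together with the initial segments of $p$ if $p\in P$. In
the latter case either $p$ extends $y\rs n$, or its letter is smaller than all
letters in $\Phi$. So $A'\in L_p$ and $A'\cap\Phi=A\cap\Phi$. Let $X_2$ be the
resulting space.

Next we apply Lemma \ref{resolution} to $X_2$ and the open sets
$\{(p,A):(\beta)\in A\}$, $\beta<\theta$. Let $L_{(p,A)}$ consist of the sets
$B\subseteq\ell[A]$ such that
\begin{enumerate}
\item[b1)] if $p\in P_\alpha$, then $\alpha\in B$;
\item[b2)] if $\beta\in B$, $j<\omega$ and $B$ has at least $j$ elements above
$\beta$, then $A$ contains a node with letter $\beta$ and length $j$.
\end{enumerate}
This family is nonempty and closed. Its members are finite. Otherwise b2),
applied to the first two elements of $B$, would give two infinite chains in
$Q(p)$ with different letters, contrary to Lemma \ref{nodes}\,c).

To check $(*)$, let $B\in L_{(p,A)}$. Finitely many nodes of $A$ witness b2),
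and they belong to $A'$ for all $(p',A')$ near $(p,A)$. For such a point, let
$B'=B$ if $p'\in Z$, and let $B'=B\cup\{\beta\}$ if $p'\in P_\beta$. The second
case arises only if $p\in P_\alpha$ for some $\alpha$, and then
$\beta\leq\alpha=\min B=\min\ell[A]$. Hence $B'\in L_{(p',A')}$ and
$B'\cap\ell[A]=B$. Let $X_1$ be the resulting space of triples $(p,A,B)$.

It remains to find a development of $X_1$. Write each $z\in Z$ as an increasing
union of finite sets $z_n$. Let $\G_n$ consist of the open sets
\[ \{(p,A,B):A\cap Q(u)=\tau,\ B\cap\ell[\tau]=\pi\},
   \quad\mbox{where }|u|=n,\ u\in\tau,\ \ell(u)\in\pi, \]
and, for each $z\in Z$, of the open sets
\[ \{(z,A,B):A\cap z_n=\tau,\ B\cap\ell[\tau]=\pi\}. \]
A point $(p,A,B)$ lies in a member of $\G_n$ given by $u=p\rs n$ if $p\in P$,
and by $z=p$ if $p\in Z$. These members form a decreasing local base at the
point. Since $A$ has at most one node of a given letter and length, the point
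lies in at most $|B|+1$ members of $\G_n$. By Lemma \ref{nodes}\,c) and the
finiteness of $B$, it lies in only one member when $n$ is large. So
$(\G_n)_{n<\omega}$ is a development consisting of point-finite covers, and
Lemma \ref{first} applies.
\end{proof}

\section{Free subsets and the second generation}\label{free}

Every space in $\M_1$ has a $\sigma$-point-finite base. So the next theorem
implies that $Y_{\kappa^+}\notin\M_2$.

\begin{Thm}\label{notsecond}
Assume $\Fr(\kappa,\omega)$ and let $\theta=\kappa^+$. Then $Y_\theta$ is not
an open compact image of a regular space with a $\sigma$-point-finite base.
\end{Thm}
\begin{proof}
Suppose that $f:X\to Y_\theta$ is open compact and that $\G=\bigcup_n\G_n$ is a
base of $X$, where $\G_0\subseteq\G_1\subseteq\cdots$ are point-finite. We
shall find a point which lies in infinitely many members of some $\G_k$.

\begin{Claim}\label{baire}
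For each $\alpha<\theta$ there are a legal node $t_\alpha$ with letter
$\alpha$, an open set $V_\alpha\subseteq X$ and a finite
$\F_\alpha\subseteq\G$ such that
\begin{enumerate}
\item[{\rm i)}] $f^{-1}(y)\subseteq V_\alpha$ for every $y\in P$ which extends
$t_\alpha$;
\item[{\rm ii)}] $\overline{V_\alpha}\subseteq\bigcup\F_\alpha$;
\item[{\rm iii)}] the families $\F_\alpha$ are pairwise disjoint.
\end{enumerate}
\end{Claim}
\begin{proof}
For $y\in P_\alpha$, choose a finite set $\mathcal E(y)$ of triples
$(G'',G',G)$ of members of $\G$ with
\[ \overline{G''}\subseteq G'\subseteq\overline{G'}\subseteq G
   \subseteq f^{-1}[U_{(\alpha)}], \]
such that the sets $G''$ cover $f^{-1}(y)$ and each of them meets $f^{-1}(y)$.
Choose $n(y)$ such that $U_{y\rs n(y)}\subseteq f[G'']$ for all these triples.

If $t$ is a legal node, then by Lemma \ref{misc} only countably many $G\in\G$
satisfy $U_t\subseteq f[G]$. So $\mathcal E$ takes only countably many values
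on $\{y:y\rs n(y)=t\}$. Enumerate these values for each $t$, and let $j(y)$ be
the index of $\mathcal E(y)$. By the Baire category theorem, there are $n$, $j$
and a legal node $t_\alpha$ with letter $\alpha$ and length at least $n$ such
that the points $y$ with $n(y)=n$ and $j(y)=j$ are dense in
$P_\alpha\cap U_{t_\alpha}$. On this dense set $\mathcal E$ is constant. Let
$C$ be the union of the sets $\overline{G''}$, let $V_\alpha$ be the union of
the sets $G'$, and let $\F_\alpha$ be the family of the sets $G$ which occur in
its constant value.

Since $f$ is open, $\{y:f^{-1}(y)\subseteq C\}$ is closed. This gives i), and
ii) is clear. For $G\in\F_\alpha$, the set $f[G]$ meets $P_\alpha$ and is
contained in $U_{(\alpha)}$. By (\ref{basic}), $\alpha$ is the largest $\beta$
such that $f[G]$ meets $P_\beta$. This gives iii).
\end{proof}

Put $Q_\alpha=Q(t_\alpha)$. The set $\ell[Q_\alpha]$ is finite and its least
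element is $\alpha$. By the regularity of $\theta$ and Lemma \ref{rho}, there
are $k<\omega$ and $\Lambda\subseteq\theta$ of size $\kappa$ such that
\begin{enumerate}
\item[k1)] for $\alpha\in\Lambda$, we have $\F_\alpha\subseteq\G_k$, and all
nodes in $Q_\alpha$ have length $<k$;
\item[k2)] if $\alpha<\beta$ are in $\Lambda$, $u\in Q_\alpha$ and
$v\in Q_\beta$, then $\ell(u)<\ell(v)$ and $\rho(\ell(u),\ell(v))\geq k$.
\end{enumerate}
In particular the sets $Q_\alpha$, $\alpha\in\Lambda$, are pairwise disjoint.

Let $k\leq M<\omega$, let $\sigma\subseteq\Lambda$ be finite and nonempty, and
let $g\in\Sigma$. An {\em $(M,\sigma,g)$-witness} is a legal node $w$ such that
\begin{enumerate}
\item[w1)] $U_w\subseteq f[\,\bigcap_{\alpha\in\sigma}V_\alpha]$;
\item[w2)] $\bigcup_{\alpha\in\sigma}Q_\alpha\subseteq Q(w)$;
\item[w3)] every $v\in Q(w)\setminus\bigcup_{\alpha\in\sigma}Q_\alpha$
satisfies $m(v)\geq M$ and has an initial segment $t_\alpha\cat s$ with
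$\alpha\in\sigma$ and $g_s=g$.
\end{enumerate}
The nodes $v$ in w3) are the {\em new nodes} of $w$. The {\em height} of $w$ is
the largest length of a node in $Q(w)$. The symbol $s$ in w3) stands at place
$|t_\alpha|+1\leq k$. So t3) gives the following.
\begin{enumerate}
\item[$(\dagger)$] If $e(v,v')\geq k$ for a new node $v$ of $w$, and $g(v')$ is
at least the height of $w$, then $v$ tolerates $v'$.
\end{enumerate}

\begin{Claim}\label{step}
Let $M\geq k$, $g\in\Sigma$ and $\alpha\in\Lambda$.

{\rm a)} There is an $(M,\{\alpha\},g)$-witness.

{\rm b)} Suppose that $w$ is an $(M,\sigma,g)$-witness of height $\leq r$, that
$\alpha<\min\sigma$, and that $g\geq r$ on $Q_\alpha$. Then there is an
$(M,\sigma\cup\{\alpha\},g)$-witness.
\end{Claim}
\begin{proof}
We prove b). For a), use the same argument with $\sigma=\emptyset$, $r=0$, and
$\emptyset$ and $Y_\theta$ in place of $Q(w)$ and $U_w$.

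Let $u=t_\alpha\cat(M+r,g,Q(w))$, so that $Q(u)=Q_\alpha\cup Q(w)\cup\{u\}$. We
check that this set is admissible. Condition a1) is clear. All letters in
$Q(w)$ belong to $\bigcup_{\beta\in\sigma}\ell[Q_\beta]$, so a2) follows from
k2). The node $u$ tolerates every member of $Q(u)$ by t1), and the other
members tolerate $u$ by t2). Since $Q_\alpha$ and $Q(w)$ are admissible, it
remains to consider $v\in Q(w)$ and $v'\in Q_\alpha$. By k2), both $e(v,v')$
and $e(v',v)$ are at least $k$. Hence $v'$ tolerates $v$ by k1) and t2). If $v$
is not new, it tolerates $v'$ for the same reason. If $v$ is new, it tolerates
$v'$ by $(\dagger)$.

Thus $u$ is legal. Extend it to $y\in P$ as in Lemma \ref{nodes}\,a). Since
$y\in U_w$, the fibre $f^{-1}(y)$ meets $\bigcap_{\beta\in\sigma}V_\beta$.
Since $y$ extends $t_\alpha$, this fibre is contained in $V_\alpha$. So $y$
lies in the open set $f[\,\bigcap_{\beta\in\sigma\cup\{\alpha\}}V_\beta]$, and
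every sufficiently long initial segment of $y$ is a witness as required.
\end{proof}

Part b) of the claim needs $g$ to be large on $Q_\alpha$ compared with a height
which itself depends on $g$. We arrange this by a category argument and a free
set.

Give $\Sigma$ the topology with basic sets $[q]=\{g:q\subseteq g\}$, where $q$
is a finite partial function from $N$ to $\omega$. The union of an increasing
sequence of such functions extends to a member of $\Sigma$, so $\Sigma$ is a
Baire space. Its points are nowhere dense. Let $\Gamma(M,\sigma,r)$ be the set
of those $g$ for which there is an $(M,\sigma,g)$-witness of height $\leq r$.
Call $(M,\sigma)$ {\em good} if $\Gamma(M,\sigma,r)$ is non-meager for some
$r$. For each good pair, fix such an $r=r(M,\sigma)$. By the Banach category
theorem we can also fix $q(M,\sigma)$ such that $\Gamma(M,\sigma,r)$ is
non-meager in every nonempty open subset of $[q(M,\sigma)]$.

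For finite $\sigma\subseteq\Lambda$, let $F(\sigma)$ be the set of those
$\alpha\in\Lambda$ such that $Q_\alpha$ meets $\dom\,q(M,\sigma)$ for some $M$
with $(M,\sigma)$ good. This set is countable. By $\Fr(\kappa,\omega)$, there
is a set $J\subseteq\Lambda$ of order type $\omega$ which is free for $F$.

\begin{Claim}\label{good}
$(M,\sigma)$ is good for all $M\geq k$ and all nonempty finite
$\sigma\subseteq J$.
\end{Claim}
\begin{proof}
For singletons this follows from Claim \ref{step}\,a). Suppose that
$(M,\sigma)$ is good, $\sigma\subseteq J$, and $\alpha\in J$ is below
$\min\sigma$. Let $r=r(M,\sigma)$. Since $\alpha\notin F(\sigma)$, the open set
$\{g\in[q(M,\sigma)]:g\geq r\mbox{ on }Q_\alpha\}$ is nonempty. So it meets
$\Gamma(M,\sigma,r)$ in a non-meager set. By Claim \ref{step}\,b), this
intersection is contained in
$\bigcup_{r'<\omega}\Gamma(M,\sigma\cup\{\alpha\},r')$. Hence
$(M,\sigma\cup\{\alpha\})$ is good.
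\end{proof}

We now put infinitely many witnesses into one point of $Z$. Let $D$ be the
countable set $\bigcup\dom\,q(M,\sigma)$, where the union is over the pairs in
Claim \ref{good}. By recursion on $n$ we choose $\alpha_n\in J$,
$g_n\in\Sigma$, $r_n<\omega$, an infinite set $J_n\subseteq J$, and a witness
$w_n$ of height $\leq r_n$ which has no new node in $D$. We start with
$J_{-1}=J$.

At stage $n$, pick $\alpha_n\in J_{n-1}$ above $\alpha_0,\dots,\alpha_{n-1}$.
Let
\[ \sigma_n=\{\alpha_0,\dots,\alpha_n\},\qquad
   M_n=\max\{k,r_0,\dots,r_{n-1}\},\qquad r_n=r(M_n,\sigma_n). \]
Choose $g_n\in\Gamma(M_n,\sigma_n,r_n)$ such that
\begin{enumerate}
\item[g1)] $g_n\geq r_n$ on the new nodes of $w_0,\dots,w_{n-1}$;
\item[g2)] the set
$J_n=\{\alpha\in J_{n-1}:g_n\geq r_n\mbox{ on }Q_\alpha\}$ is infinite;
\item[g3)] $g_n$ is different from $g_0,\dots,g_{n-1}$, and from $g_s$ for
every symbol $s$ which is an entry of a node in $D$.
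\end{enumerate}
This is possible. The finitely many nodes in g1) are outside $D$, so g1)
defines an open set which meets $[q(M_n,\sigma_n)]$. Condition g2) holds on a
dense $G_\delta$ set, because the sets $Q_\alpha$ are finite and pairwise
disjoint. Condition g3) excludes only countably many points. Let $w_n$ be an
$(M_n,\sigma_n,g_n)$-witness of height $\leq r_n$. By g3) and w3), it has no
new node in $D$.

\begin{Claim}
The set $z=\bigcup_nQ(w_n)$ belongs to $Z$.
\end{Claim}
\begin{proof}
Clearly $z$ is countable and satisfies a1) and a2). Call the members of
$\bigcup_nQ_{\alpha_n}$ {\em old}. Every other member of $z$ is a new node of
some $w_n$. Let $u,v\in z$. If both lie in one $Q(w_n)$, in particular if both
are old, then $u$ tolerates $v$. Otherwise one of the following cases occurs.
\begin{itemize}
\item $u$ is old and $v$ is a new node. Then $|u|<k\leq m(v)$, so t2) holds.
\item $u$ is new for $w_n$ and $v$ is new for $w_j$, where $j>n$. Then
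$|u|\leq r_n\leq M_j\leq m(v)$, so t2) holds.
\item $u$ is new for $w_n$ and $v$ is new for $w_j$, where $j<n$. Then
$e(u,v)\geq m(v)\geq k$, and $g_n(v)\geq r_n$ by g1). So $(\dagger)$ applies.
\item $u$ is new for $w_n$ and $v\in Q_{\alpha_j}$, where $j>n$. Then
$e(u,v)\geq k$ by k2), and $g_n(v)\geq r_n$ because $\alpha_j\in J_n$. So
$(\dagger)$ applies.
\end{itemize}
Hence $z$ is admissible. Finally, consider a chain in $z$, with letter
$\alpha$. Its members of length $\geq k$ are new nodes, and they all have the
same symbol at place $|t_\alpha|+1$. As the functions $g_n$ are distinct, these
members belong to a single $Q(w_n)$. So the chain is finite.
\end{proof}

We have $z\in U_{w_n}$ for every $n$. By w1), the compact set $f^{-1}(z)$ meets
$V_{\alpha_0}\cap\dots\cap V_{\alpha_n}$ for every $n$. Hence there is a point
$x\in\bigcap_n\overline{V_{\alpha_n}}$. By Claim \ref{baire} and k1), $x$ lies
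in infinitely many members of $\G_k$. This is a contradiction.
\end{proof}

We do not know how long the hierarchy can be.

\begin{Problem}
Do large cardinals imply that $\M_4\neq\M_3$? Is it consistent that
$\M_{n+1}\neq\M_n$ for all $n$?
\end{Problem}

\section{Absence of free subsets}\label{converse}

In this section we show that the hypothesis of Theorem \ref{notsecond} cannot
be avoided by choosing another Tychonoff space. The idea of obtaining compact
families of sets from the absence of large cardinals is known from Banach space
theory, see Lopez-Abad and Todorcevic \cite{la-t}. The following lemma is a
standard reformulation of the free subset property (compare \cite{devlin-paris},
\cite{koepke}). We include a proof.

\begin{Lemma}\label{nofree}
Let $I$ be an infinite set such that $\Fr(|I|,\omega)$ fails. Then there is a
$\subseteq$-monotone $F:[I]^{<\omega}\to[I]^{<\omega}$ such that, for every
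injective sequence $(i_n)_{n<\omega}$ in $I$, there are $n<m$ with
$i_n\in F(\{i_{n+1},\dots,i_m\})$.
\end{Lemma}
\begin{proof}
We may assume that $I$ is a cardinal. Let $F_0$ be a set mapping on $I$ with no
infinite free set. Expand $(I,<)$ by countably many functions which enumerate
the values of $F_0$, and then by Skolem functions. Let $h(A)$ denote the Skolem
hull of $A$.

Suppose that $i_n\notin h(\{i_m:m>n\})$ for all $n$. Then the elementary
submodels $K_n=h(\{i_m:m\geq n\})$ strictly decrease. Let
$\gamma_n=\min(K_n\setminus K_{n+1})$, and take an infinite
$a\subseteq\omega$ on which $\gamma_n$ is increasing. Since
$\{\gamma_n:n\in a\}$ is not free, for some $n\in a$ and some function
$\varphi$ of the structure we have $\gamma_n=\varphi(\bar\eta,\bar\zeta)$,
where the entries of $\bar\eta$ are below $\gamma_n$ and those of $\bar\zeta$
are in $K_{n+1}$. By elementarity we can choose such an $\bar\eta$ in $K_n$.
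Then $\bar\eta$ lies in $K_{n+1}$ by the minimality of $\gamma_n$. So
$\gamma_n\in K_{n+1}$, a contradiction.

Now fix an enumeration of the countable set $h(\tau)$ for each finite $\tau$.
Let $F(\sigma)$ consist of the first $|\sigma|$ elements of $h(\tau)$ for all
$\tau\subseteq\sigma$.
\end{proof}

\begin{Prop}\label{second}
Assume that no cardinal has the free subset property. Then every Tychonoff
space $Y\in\MOBI$ is an open compact image of a Tychonoff metacompact Moore
space.
\end{Prop}
\begin{proof}
We may assume that $Y\neq\emptyset$. Let $\B$ be a point-countable base of $Y$,
and let $\B_n$, $n<\omega$, be as in Lemma \ref{bco}. As is usual for bases of
countable order, we build a tree $T$ of finite sequences of ordinals, with open
sets $H_t$ and nonempty relatively closed sets $R_t\subseteq H_t$ for $t\in T$.
Let $H_\emptyset=R_\emptyset=Y$. Given $s\in T$, cover $R_s$ by a transfinite
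sequence of cozero sets $H_{s\cat\xi}$ such that
$H_{s\cat\xi}\subseteq B\subseteq H_s$ for some $B\in\B_{|s|}$ depending on
$\xi$, and such that the sets
\[ \textstyle R_{s\cat\xi}=
   R_s\cap H_{s\cat\xi}\setminus\bigcup_{\eta<\xi}H_{s\cat\eta} \]
are nonempty.

Each $y\in Y$ determines a branch $b(y)$ with $y\in R_{b(y)\rs n}$ for all $n$,
and the sets $H_{b(y)\rs n}$ form a local base at $y$. Moreover, $b(y)$ is the
only infinite branch $b$ with $y\in\bigcap_nH_{b\rs n}$. Indeed, for any such
$b$ the sets $H_{b\rs n}$ form a local base at $y$, and so
$y\in\overline{R_{b\rs m}}\cap H_{b\rs m}=R_{b\rs m}$ for all $m$.

Say that $s$ is {\em left of} $t$ if they are incomparable and $s$ has the
smaller entry at the first place where they differ. In this case
$H_s\cap R_t=\emptyset$. Let
\[ \textstyle W_t=\bigcup\{B\in\B:B\subseteq H_t,\ B\cap R_t\neq\emptyset\}. \]
Then $R_t\subseteq W_t\subseteq H_t$, and the sets $W_t$ decrease along
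branches. Each $B\in\B$ is used for at most one $t$ of each length. So the
family $(W_t)_{t\in T}$ is point-countable.

For $t\neq\emptyset$, choose a continuous $\varphi_t:Y\to[0,1]$ with
$H_t=\{y:\varphi_t(y)>0\}$. Let $I$ be the set of pairs $i=(t,j)$ with
$\emptyset\neq t\in T$ and $1\leq j<\omega$. For such a pair, put $t(i)=t$ and
\begin{align*}
C_i&=\{y\in R_t:j\leq1/\varphi_t(y)\leq j+1\},\\
U_i&=\{y\in W_t:j-1<1/\varphi_t(y)<j+2\}.
\end{align*}
The set $C_i$ is closed in $Y$, the set $U_i$ is open, and $C_i\subseteq U_i$.
For fixed $t$, a point lies in at most three of the sets $U_{(t,j)}$. We say
that $i$ is left of $i'$ if $t(i)$ is left of $t(i')$. Let
$c(y)=\{i:y\in C_i\}$. No member of $I(y)$ is left of a member of $c(y)$.

Take $F$ as in Lemma \ref{nofree}. Let $L_y$ consist of the sets $A$ with
$c(y)\subseteq A\subseteq I(y)$ such that
\begin{enumerate}
\item[$(\ddagger)$] if $\sigma\subseteq A$ is finite and nonempty, and
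$i\in F(\sigma)$ is left of every member of $\sigma$, then $i\notin A$.
\end{enumerate}
This family is closed, and it contains $c(y)$.

\begin{Claim}
Condition $(*)$ holds.
\end{Claim}
\begin{proof}
Let $A\in L_y$, let $\Phi\subseteq I(y)$ be finite, and let $\tau=A\cap\Phi$.
The set
\[ \textstyle O=\bigcap_{i\in\Phi}U_i\setminus
   \bigcup\{C_i:i\in(\Phi\cup F(\tau))\setminus A\} \]
is an open neighbourhood of $y$. For $y'\in O$, let $A'=\tau\cup c(y')$. Then
$A'\cap\Phi=\tau$. Suppose that $\sigma$ and $i\in A'$ violate $(\ddagger)$ for
$A'$. Since $i\in I(y')$, the set $\sigma$ is disjoint from $c(y')$, and so
$\sigma\subseteq\tau$. By $(\ddagger)$ for $A$, we have
$i\in F(\tau)\setminus A$. Thus $i\notin\tau$ and $y'\notin C_i$, which
contradicts $i\in A'$.
\end{proof}

\begin{Claim}\label{finite}
If $A\in L_y$ and $m<\omega$, then $t(i)$ extends $b(y)\rs m$ for all but
finitely many $i\in A$.
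\end{Claim}
\begin{proof}
Otherwise there are $i_n\in A$, $n<\omega$, such that the $t(i_n)$ are distinct
and incomparable with $b(y)\rs m$. By the uniqueness of $b(y)$, the tree of
their initial segments has no infinite branch. So the $t(i_n)$ contain no
infinite chain. Nor is there a subsequence in which each term is left of the
previous one, since its entries would stabilize to an infinite branch. By
Ramsey's theorem we may therefore assume that $i_n$ is left of $i_{n'}$
whenever $n<n'$. Then the choice of $F$ contradicts $(\ddagger)$.
\end{proof}

Let $X$ be the space given by Lemma \ref{resolution}. For each $s\in T$,
enumerate the countable set $\{i:W_s\subseteq U_i\}$. Let $\Phi_t$ consist of
the first $|t|$ elements of these sets for all $s\subseteq t$. For $n\geq1$,
let $\G_n$ be the family of the open sets
\[ \{(y,A)\in X:i\in A,\ A\cap\Phi_{t(i)}=\tau\},
   \quad\mbox{where }|t(i)|=n,\ \tau\subseteq\Phi_{t(i)}. \]
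It covers $X$ because $c(y)\subseteq A$, and it is point-finite by Claim
\ref{finite}. Suppose that $(y,A)\in[O,\Phi,\tau]$. Choose $m$ with
$W_{b(y)\rs m}\subseteq O$. If $n$ is large, then for every $i\in A$ with
$|t(i)|=n$ the sequence $t(i)$ extends $b(y)\rs m$, and so $U_i\subseteq O$ and
$\Phi\subseteq\Phi_{t(i)}$. Hence the star of $(y,A)$ in $\G_n$ is contained in
$[O,\Phi,\tau]$. Thus $X$ is a metacompact Moore space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion and the implication from 3) to 1) follow from Theorems
\ref{third} and \ref{notsecond}. Proposition \ref{second} shows that 1) implies
2), and 2) implies 3) by Lemma \ref{first}.
\end{proof}

Complete regularity was used to find the closed sets $C_i$. We have not been
able to remove it from Proposition \ref{second}.

\begin{Problem}
Is there in ZFC a regular, non-Tychonoff space in $\M_3\setminus\M_2$?
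\end{Problem}

\end{document}
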